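\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\f}{{\boldsymbol f}}
\newcommand{\g}{{\boldsymbol g}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\btheta}{{\boldsymbol\theta}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\btau}{{\boldsymbol\tau}}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Mahler's method without lifting]{Mahler's method without lifting: a short proof of the algebraic independence of values of Mahler functions}
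\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski and Faverjon proved that transcendental values of Mahler functions are algebraically independent when the points are multiplicatively independent, or when the Mahler parameters are pairwise multiplicatively independent. We give a short, self-contained proof, with no regularity assumption on the equations or on the points. We first establish a general criterion, in which no functional equation occurs, by one dimension count and Liouville's inequality. We then check its hypotheses for Mahler functions in one variable. The criterion also yields the purity theorem for independent points in several variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note deals with values of Mahler functions attached to different points or to different transformations. For an integer $q\geq2$, a convergent series $f\in\Q\{z\}$ is called a \emph{$q$-Mahler function} when it satisfies a non-trivial equation
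\begin{equation}\label{eq:mahler}
\sum_{j=0}^m p_j(z)f(z^{q^j})=0,\qquad p_j\in\Q[z].
\end{equation}
It then extends meromorphically to the open unit disc. In \cite[Theorem 1.7]{AFII}, Adamczewski and Faverjon proved an algebraic independence theorem for the values of those Mahler functions that are regular singular. They derived it from a lifting theorem and two purity theorems, which rest on the theory built in \cite{AFI}. Our aim is to give a direct proof. It comes from two observations.

\begin{itemize}
\item[(A)] Iterating \eqref{eq:mahler} gives $f(\alpha)=\bu_k\,\g(\alpha^{q^k})$, where $\g$ is a fixed vector of power series and $\bu_k$ is an algebraic vector of logarithmic height $O(q^k)$. Nothing else about the equation is needed.

\medskip

\item[(B)] The algebraic relations satisfied by the vectors $\bu_k$ are hard to control, but there is no need to control them. We regard sequences as elements of a field and adjoin $(\bu_k)$ to the base field. This changes neither the transcendence degree of a family of complex numbers nor that of a family of power series.
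\end{itemize}

Observation (B) leads to the following criterion. We write $\Vert\cdot\Vert$ for the maximum norm. For a tuple or a matrix with algebraic entries $y_1,\ldots,y_s$, we let $h$ denote the absolute logarithmic Weil height of $(1:y_1:\cdots:y_s)$.

\begin{thm}[Purity--Dense sequences]\label{thm:criterion}
Let $K\subset\C$ be a number field, and let $\z=(\z_1,\ldots,\z_r)$ consist of $d$ indeterminates, divided into $r$ non-empty blocks. Let $\x_n=(\x_{1,n},\ldots,\x_{r,n})$ be a sequence of non-zero points of $K^d$ tending to $\boldsymbol 0$. For $1\leq i\leq r$, let $\btheta_i$ be a column vector of complex numbers, $\g_i$ a column vector over $K\{\z_i\}$, and $(U_{i,n})_n$ a sequence of matrices over $K$. Assume that
\begin{itemize}
\item[\rm(a)] $\btheta_i=U_{i,n}\,\g_i(\x_{i,n})$ for every $i$ and all large $n$,
\item[\rm(b)] $h(\x_n)$ and the $h(U_{i,n})$ are $O(-\log\Vert\x_n\Vert)$ as $n\to\infty$,
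\item[\rm(c)] the points $\x_n$ are Zariski dense in $\C^d$.
\end{itemize}
Then
$$
\trdeg_K(\btheta_1,\ldots,\btheta_r)=\sum_{i=1}^r\trdeg_K(\btheta_i).
$$
\end{thm}

From this we deduce the main theorem of \cite{AFII}. The regular singular hypothesis plays no role, so we obtain the whole of Conjecture 1.5 of that paper.

\begin{thm}[Adamczewski--Faverjon]\label{thm:main}
For $1\leq i\leq r$, let $f_i$ be a $q_i$-Mahler function, and let $\alpha_i$ be an algebraic number with $0<|\alpha_i|<1$ that is not a pole of $f_i$. Assume that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\alpha_1,\ldots,\alpha_r$ are multiplicatively independent,
\item[\rm(ii)] $q_1,\ldots,q_r$ are pairwise multiplicatively independent.
\end{itemize}
Then $f_1(\alpha_1),\ldots,f_r(\alpha_r)$ are algebraically independent over $\Q$ exactly when each of them is transcendental.
\end{thm}

In this generality, Theorem \ref{thm:main} was first proved in \cite{AF20}. That proof goes through multivariate lifting and purity theorems. It uses relation matrices, piecewise syndetic sets, and a vanishing theorem derived from the work of Corvaja and Zannier \cite{CZ}, hence from the subspace theorem. A simpler version for a single system in one variable is given in \cite{AF22}. Recently, Nishioka, Tanaka, and Tanuma \cite{NTT} simplified the proofs of \cite{AF20}. According to their abstract, which is the only part of \cite{NTT} we could consult, they prove the vanishing theorem without the theorems of Szemer\'edi and Corvaja--Zannier, give an elementary one for several $q_i$, and simplify the independence proof for a single transformation. We therefore claim no priority for avoiding the subspace theorem.

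The gain here is that the chain of intermediate theorems disappears. The proof of Theorem \ref{thm:main} uses no lifting theorem, no relation matrix, and no vanishing theorem for power series. It treats (i) and (ii) together, and it takes from transcendence theory only Liouville's inequality. We do not reprove the lifting theorem, nor the refinements to pairwise independent points obtained in \cite{AFadd,AF26}.

\begin{rem}
Several ingredients have precedents. Playing an auxiliary function against Liouville's inequality along an orbit is Mahler's idea \cite{Ma}. Lemma \ref{lem:aux} is a relative of the results of Masser \cite{Mas} and of Corvaja and Zannier \cite{CZ}, with extra variables that need not be small. Its dimension count resembles the one in \cite{AF20,AF22}, and our field $L$ replaces the ideal of relations between iterated matrices studied there. Iterating different transformations at matching speeds was suggested by van der Poorten and carried out by Nishioka \cite{Ni94}. The comparison of the two largest monomials in Lemma \ref{lem:dense} is classical, as is the use of non-standard fields in Diophantine problems \cite{RR}. What we believe to be new is Observation (B), the resulting criterion, and the way Lemma \ref{lem:dense} is reduced to a single map.
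\end{rem}

Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}, and Theorem \ref{thm:main} in Section \ref{sec:one}. Section \ref{sec:several}, which is not needed for these proofs, recovers the purity theorem for independent points \cite[Theorem 1.1]{AFII}.

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Set $\kappa=[K:\mathbb Q]$. We use the following standard facts about heights (see \cite[Chapter 3]{Wa}). For $\xi\in K^\star$ we have Liouville's inequality
\begin{equation}\label{eq:liouville}
\bigl|\log|\xi|\bigr|\leq\kappa\,h(\xi).
\end{equation}
If $P$ is a polynomial of total degree at most $D$, $B$ is a matrix of rational functions defined at $\y$, and $M$ has $m$ columns, all with coefficients in $K$, then
\begin{equation}\label{eq:heights}
\begin{gathered}
h(P(\y))\leq D\,h(\y)+O_P(1),\qquad h(B(\y))=O_B(1+h(\y)),\\
h(MM')\leq h(M)+h(M')+\log m.
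\end{gathered}
\end{equation}

Our first lemma turns an analytic equation into an algebraic one. Let $\w=(w_1,\ldots,w_s)$ be further indeterminates, with $s\geq0$.

\begin{lem}\label{lem:aux}
Let $F\in K\{\z\}[\w]$ be non-zero and let $C>0$. There is a non-zero polynomial $P\in K[\z,\w]$ that vanishes at every $(\x,\y)\in K^d\times K^s$ such that $\x\neq\boldsymbol 0$ is sufficiently small,
$$
F(\x,\y)=0,\qquad\text{and}\qquad h(\x,\y)\leq-C\log\Vert\x\Vert.
$$
\end{lem}

\begin{proof}
The \emph{order} of a series is the least total degree in $\z$ of its monomials. It is additive on products. Let $\nu$ be the order of $F$ and $\delta$ its total degree in $\w$. Fix an integer $\lambda\geq2\kappa C+2$. Let $V(N,D)$ be the space of polynomials of $K[\z,\w]$ with total degree less than $N$ in $\z$ and at most $D$ in $\w$. Its dimension is $\binom{N+d-1}{d}\binom{D+s}{s}$.

For large $D$, consider the linear map
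$$
V(\lambda D-\nu,\,D-\delta)\longrightarrow V(\lambda D,\,D)
$$
that multiplies by $F$ and then deletes the terms of degree at least $\lambda D$ in $\z$. It is injective, since a non-zero $G$ in the first space gives a product $FG$ of order less than $\lambda D$. The dimensions of the two spaces are polynomials in $D$ of degree $d+s$ with the same leading coefficient. So the image has codimension $O(D^{d+s-1})$. The polynomials of total degree at most $D$ form a subspace of $V(\lambda D,D)$ of dimension $\binom{D+d+s}{d+s}$, which is larger than this codimension when $D$ is large. Fix such a $D$. We obtain a non-zero $P$ of total degree at most $D$ and a polynomial $G$ such that $P-FG$ has order at least $\lambda D$, and degree at most $D$ in $\w$.

Let $(\x,\y)$ be as in the statement and set $\ell=-\log\Vert\x\Vert$. By \eqref{eq:liouville}, we have $\max(1,\Vert\y\Vert)\leq e^{\kappa C\ell}$. Since $F(\x,\y)=0$, it follows that
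$$
|P(\x,\y)|=|(P-FG)(\x,\y)|\leq c_1\Vert\x\Vert^{\lambda D}\max(1,\Vert\y\Vert)^D\leq c_1e^{-(\lambda-\kappa C)D\ell}.
$$
If $P(\x,\y)\neq0$, then \eqref{eq:liouville} and \eqref{eq:heights} give
$$
|P(\x,\y)|\geq c_2e^{-\kappa CD\ell}.
$$
The constants $c_1,c_2>0$ do not depend on $(\x,\y)$. As $\lambda>2\kappa C$, the two bounds are incompatible for large $\ell$.
\end{proof}

We now assume the hypotheses of Theorem \ref{thm:criterion}. A Zariski dense subset of $\C^d$ remains dense when finitely many points are removed. So, by (c), the sets $\{n:P(\x_n)\neq0\}$, for non-zero $P\in K[\z]$, are infinite. They are also closed under finite intersections. Hence some non-principal ultrafilter $\mathcal U$ on $\mathbb N$ contains them all.

Let $\Omega$ be the corresponding ultrapower of $\C$. This is the field of complex sequences, two sequences being identified when they agree on a set belonging to $\mathcal U$. It contains $\C$ as the constant sequences. Let $\x=(\x_1,\ldots,\x_r)$ and $U_i$ now denote the classes of $(\x_n)$ and $(U_{i,n})$. By the choice of $\mathcal U$, the $d$ coordinates of $\x$ are algebraically independent over $K$. For $g\in K\{\z\}$, the number $g(\x_n)$ is defined for all large $n$, and so defines an element $g(\x)\in\Omega$. The map $g\mapsto g(\x)$ is a homomorphism of $K$-algebras. Finally, set
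$$
L=K(\x,U_1,\ldots,U_r)\subset\Omega.
$$
The next lemma is the precise form of Observation (B).

\begin{lem}\label{lem:base}
For every tuple $\btheta$ of complex numbers and every tuple $\g$ of elements of $K\{\z\}$, we have
$$
\trdeg_L(\btheta)=\trdeg_K(\btheta)\qquad\text{and}\qquad\trdeg_L(\g(\x))=\trdeg_{K(\z)}(\g).
$$
\end{lem}

\begin{proof}
Every element of $L$ is the class of a sequence with values in $K$. A non-trivial polynomial relation over $L$ between complex numbers therefore gives, at each index $n$ in some set of $\mathcal U$, a non-trivial relation over $K$ between the same numbers. This proves the first equality.

Among the entries of the matrices $U_i$, choose a transcendence basis $\y=(y_1,\ldots,y_s)$ of $L$ over $K(\x)$. Let $\y_n$ consist of the corresponding entries of the $U_{i,n}$. By (b), we have $h(\x_n,\y_n)=O(-\log\Vert\x_n\Vert)$. Suppose that $F(\x,\y)=0$ for some non-zero $F\in K\{\z\}[\w]$. Lemma \ref{lem:aux} provides a non-zero $P\in K[\z,\w]$ that vanishes at $(\x_n,\y_n)$ for all large $n$ such that $F(\x_n,\y_n)=0$. Thus $P(\x,\y)=0$, which is impossible because the coordinates of $(\x,\y)$ are algebraically independent over $K$.

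Hence $F\mapsto F(\x,\y)$ embeds $K\{\z\}[\w]$, and so its field of fractions, into $\Omega$. Since $L$ is algebraic over $K(\x,\y)$, we get
\[
\trdeg_L(\g(\x))=\trdeg_{K(\x,\y)}(\g(\x))=\trdeg_{K(\z,\w)}(\g)=\trdeg_{K(\z)}(\g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The blocks $\z_i$ are disjoint, so the multiplication map $K[[\z_1]]\otimes_K\cdots\otimes_KK[[\z_r]]\to K[[\z]]$ is injective. Transcendence bases over $K(\z_i)$ extracted from the $\g_i$ are therefore jointly algebraically independent over $K(\z)$, and
$$
\trdeg_{K(\z)}(\g_1,\ldots,\g_r)=\sum_{i=1}^r\trdeg_{K(\z)}(\g_i).
$$
Set $E_i=L(\g_i(\x_i))$. By Lemma \ref{lem:base}, the compositum $E$ of these fields satisfies $\trdeg_LE=\sum_i\trdeg_LE_i$.

By (a), the entries of $\btheta_i=U_i\,\g_i(\x_i)$ lie in $E_i$. Extend a transcendence basis of $L(\btheta_i)$ over $L$ to a transcendence basis $\mathcal B_i$ of $E_i$ over $L$. The field $E$ is algebraic over $L(\mathcal B_1,\ldots,\mathcal B_r)$ and has transcendence degree $\sum_i|\mathcal B_i|$. So the $\mathcal B_i$ are jointly algebraically independent over $L$. In particular,
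$$
\trdeg_L(\btheta_1,\ldots,\btheta_r)=\sum_{i=1}^r\trdeg_L(\btheta_i),
$$
and Lemma \ref{lem:base} allows us to replace $L$ by $K$.
\end{proof}

\begin{rem}
If $r=1$ and the matrices $U_{1,n}$ are invertible, then $L(\btheta_1)=L(\g_1(\x))$, and Lemma \ref{lem:base} gives $\trdeg_K(\btheta_1)=\trdeg_{K(\z)}(\g_1)$. For a Mahler system in one variable and a regular point, this is Nishioka's theorem \cite{Ni90}.
\end{rem}

\section{Mahler functions in one variable}\label{sec:one}

To prove Theorem \ref{thm:main}, it remains to check the hypotheses of the criterion. We begin with a well-known fact, stated in several variables for later use.

\begin{lem}\label{lem:field}
Let $\sigma(\z)$ be a $d$-tuple of monomials of degree at least $2$. If $\f\in\Q[[\z]]^m$ satisfies $\f(\z)=A(\z)\f(\sigma(\z))$ for some matrix $A$ over $\Q(\z)$, then the coefficients of $\f$ lie in a number field.
\end{lem}

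\begin{proof}
Clear denominators to get $p(\z)\f(\z)=M(\z)\f(\sigma(\z))$, with $p\neq0$ of order $\nu$. Let $K$ be a number field containing the coefficients of $p$ and $M$, and those of $\f$ in degree at most $\nu$. Let $\pi\colon\Q\to K$ be a $K$-linear form that vanishes on $K$. Applying $\pi$ to the coefficients of $\f$ gives another solution of the same equation. If this solution were non-zero, its order $N$ would satisfy both $N>\nu$ and $\nu+N\geq2N$, which is absurd. So every such $\pi$ kills the coefficients of $\f$, and they lie in $K$.
\end{proof}

We now justify Observation (A). Singular points of the equation are handled by allowing derivatives.

\begin{lem}\label{lem:orbit}
Let $f$ be a $q$-Mahler function, and let $\alpha\in\Q$, $0<|\alpha|<1$, not be a pole of $f$. There exist a number field $K$ containing $\alpha$, a column vector $\g$ over $K\{z\}$, and row vectors $\bu_k$ over $K$ such that, for all large $k$,
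$$
f(\alpha)=\bu_k\,\g(\alpha^{q^k})\qquad\text{and}\qquad h(\bu_k)=O(q^k).
$$
\end{lem}

\begin{proof}
We may assume that $p_0\neq0$ in \eqref{eq:mahler}. Indeed, let $j$ be the least index with $p_j\neq0$, and let $z^a$ be a monomial occurring in $p_j$. Keep in \eqref{eq:mahler} only the terms whose exponent is congruent to $a$ modulo $q^j$, divide by a suitable power of $z$, and replace $z^{q^j}$ by $z$. We may also assume that $m\geq1$, since $p_m$ is allowed to vanish. The column vector $\f$ with entries $f(z),f(z^q),\ldots,f(z^{q^{m-1}})$ then satisfies
\begin{equation}\label{eq:system}
\f(z)=A(z)\f(z^q)
\end{equation}
for some matrix $A$ over $\Q(z)$, not necessarily invertible. By Lemma \ref{lem:field}, some number field $K$ contains $\alpha$ and the coefficients of $A$ and $\f$.

Fix $k_0$ so large that $\beta=\alpha^{q^{k_0}}$ lies inside the disc of convergence of $\f$ and $A$ has no pole with $0<|z|\leq|\beta|$. Iterating \eqref{eq:system} gives $f(z)=\boldsymbol v(z)\f(z^{q^{k_0}})$ for a row vector $\boldsymbol v$ over $K(z)$. Let $s\geq0$ bound the orders of the poles of its entries at $\alpha$, and let $\g$ be obtained by stacking $\f,\f',\ldots,\f^{(s)}$. Taking the constant term of the Laurent expansion at $\alpha$, we find that $f(\alpha)=\btau\g(\beta)$ for a row vector $\btau$ over $K$.

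Differentiating \eqref{eq:system} up to $s$ times gives $\g(z)=B(z)\g(z^q)$, where $B$ is a matrix over $K(z)$ whose poles in $\C$ are among those of $A$. For $k>k_0$, we can thus take
$$
\bu_k=\btau\,B(\alpha^{q^{k_0}})B(\alpha^{q^{k_0+1}})\cdots B(\alpha^{q^{k-1}}).
$$
By \eqref{eq:heights}, we have $h(\bu_k)=O(1+q+\cdots+q^{k-1})=O(q^k)$.
\end{proof}

The last lemma is the only place where (i) or (ii) is used. For $\varepsilon>0$, let $\mathcal A_\varepsilon$ be the set of tuples $\ba=(a_1,\ldots,a_r)$ such that
$$
a_i\in\{q_i,q_i^2,q_i^3,\ldots\}\qquad\text{and}\qquad a_i\leq e^\varepsilon a_j\quad\text{for all }i,j.
$$
This set is not empty. Indeed, by Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $t$ such that each $t/\log q_i$ is within $\varepsilon/(2\log q_i)$ of an integer $k_i$, and we can take $a_i=q_i^{k_i}$. For $\x\in(\C^\star)^r$ and $\bmu\in\Z^r$, we write
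$$
[\ba]\x=(x_1^{a_1},\ldots,x_r^{a_r})\qquad\text{and}\qquad\x^\bmu=x_1^{\mu_1}\cdots x_r^{\mu_r}.
$$

\begin{lem}\label{lem:dense}
Let $\balpha=(\alpha_1,\ldots,\alpha_r)$ be as in Theorem \ref{thm:main}, and assume {\rm(i)} or {\rm(ii)}. Then the points $[\ba]\balpha$, $\ba\in\mathcal A_1$, are Zariski dense in $\C^r$.
\end{lem}

\begin{proof}
Suppose that a non-zero polynomial $P$ vanishes at all these points.

We first reduce to a single map. For $0<\varepsilon\leq1$, let $Z_\varepsilon$ be the Zariski closure in $(\C^\star)^r$ of $\{[\ba]\balpha:\ba\in\mathcal A_\varepsilon\}$. By noetherianity, one of these sets, say $Z=Z_\varepsilon$, is minimal, so that $Z_{\varepsilon/2}=Z$. Pick $\bb\in\mathcal A_{\varepsilon/2}$ and set $\Phi=[\bb]$. Coordinatewise multiplication by $\bb$ maps $\mathcal A_{\varepsilon/2}$ into $\mathcal A_\varepsilon$. Hence $\Phi(Z)\subset Z$. Furthermore, $\Phi(\balpha)\in Z$ and $P$ vanishes on $Z$.

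Next we locate $Z$. For $\bmu\in\Z^r$ and $b\in\{b_1,\ldots,b_r\}$, let $\bmu_b$ be obtained from $\bmu$ by setting to zero the coordinates of index $i$ with $b_i\neq b$. Let $\mathcal M$ be the finite set of non-zero vectors $\bmu_b$, where $\bmu$ ranges over the differences of two exponents occurring in $P$. Let $\x\in Z$. For every $t\geq0$, the terms of $P(\Phi^t\x)$ are non-zero and add up to zero. So the ratio of the moduli of the two largest ones lies between $1$ and the number of terms. It follows that, for some non-zero difference $\bmu$ of two exponents, the quantity
$$
\log\bigl|(\Phi^t\x)^\bmu\bigr|=\sum_b b^{\,t}\log|\x^{\bmu_b}|
$$
stays bounded along an infinite set of integers $t$. The numbers $b$ in this sum are distinct and at least $2$, so all the coefficients $\log|\x^{\bmu_b}|$ vanish. We have shown that
\begin{equation}\label{eq:cover}
Z\subset\bigcup_{\bmu\in\mathcal M}\{\x:|\x^\bmu|=1\}.
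\end{equation}

Finally, some irreducible component $W$ of $Z$ contains both $\Phi^t\balpha$ and $\Phi^{t'}\balpha$ for two distinct integers $t,t'\geq1$. Let $\bmu\in\mathcal M$, and let $b$ be the common value of the $b_i$ on the support of $\bmu$. The number $\balpha^\bmu$ is not a root of unity. In case (i), this is the hypothesis. In case (ii), the $b_i$ are pairwise distinct, so $\bmu$ has only one non-zero coordinate and $|\balpha^\bmu|\neq1$. Therefore the function $\x\mapsto\x^\bmu$ takes two distinct values on $W$, namely $(\balpha^\bmu)^{b^t}$ and $(\balpha^\bmu)^{b^{t'}}$.

The smooth locus of $W$ is a connected complex manifold, dense in $W$. On it, $\x^\bmu$ is a non-constant holomorphic function, hence an open map. So the equation $|\x^\bmu|=1$ defines a closed subset with empty interior. Finitely many such subsets cannot cover the manifold, which contradicts \eqref{eq:cover}.
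\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:orbit} to each pair $(f_i,\alpha_i)$. This gives vectors $\g_i(z_i)$ and $\bu_{i,k}$, which we may take over a common number field $K$. By Lemma \ref{lem:dense}, the set $\mathcal A_1$ is infinite. Enumerate it without repetition. If its $n$th element is $\ba=(q_1^{k_1},\ldots,q_r^{k_r})$, set
$$
\x_n=[\ba]\balpha\qquad\text{and}\qquad U_{i,n}=\bu_{i,k_i}.
$$
The $a_i$ are within a factor $e$ of each other, so they all tend to infinity with $n$. Hence $\x_n\to\boldsymbol0$, and Condition (a) of Theorem \ref{thm:criterion} holds with $\btheta_i=f_i(\alpha_i)$. For the same reason, $h(\x_n)$ and the $h(U_{i,n})$ are $O(a_1)$, while $-\log\Vert\x_n\Vert\geq ca_1$ for some constant $c>0$. This is Condition (b). Condition (c) is Lemma \ref{lem:dense}. We conclude that $\trdeg_K(f_1(\alpha_1),\ldots,f_r(\alpha_r))$ is the number of indices $i$ for which $f_i(\alpha_i)$ is transcendental, and the theorem follows.
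\end{proof}

\section{Mahler functions in several variables}\label{sec:several}

The criterion also gives the other general result of \cite{AFII}. We recall the terminology of \cite{AFI}. A $d\times d$ matrix $T=(t_{i,j})$ with non-negative integer entries acts by $T\z=(\prod_jz_j^{t_{i,j}})_{1\leq i\leq d}$. For $\balpha\in(\Q^\star)^d$, the pair $(T,\balpha)$ is \emph{admissible} if there are $\rho>1$ and $c>0$ such that, as $k\to\infty$,
\begin{equation}\label{eq:adm}
\Vert T^k\Vert=O(\rho^k)\qquad\text{and}\qquad\log\Vert T^k\balpha\Vert\leq-c\rho^k,
\end{equation}
and if no non-zero convergent power series vanishes at $T^k\balpha$ for all large $k$. The second estimate shows that each row sum of $T^k$ is at least a positive constant times $\rho^k$. In particular, $\rho$ is the spectral radius of $T$. The point $\balpha$ is \emph{$T$-independent} if no non-zero $\bmu\in\Z^d$ satisfies $(T^k\balpha)^\bmu=1$ along an infinite arithmetic progression of integers $k$.

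In place of Lemma \ref{lem:dense}, we use Masser's vanishing theorem \cite{Mas} (see also \cite[Theorem 2.2]{NiBook}), on which \cite{AFI,AFII} also rely. It reads as follows. \emph{Assume that no eigenvalue of $T$ is zero or a root of unity, that $T^k\balpha\to\boldsymbol0$, and that $\balpha\in(\Q^\star)^d$ is $T$-independent. Then no non-zero convergent power series vanishes at $T^k\balpha$ for all large $k$.} We only need it for polynomials.

\begin{thm}[Purity--Independent points]
For $1\leq i\leq r$, let $\f_i$ be a column vector over $\Q\{\z_i\}$ satisfying $\f_i(T_i\z_i)=A_i(\z_i)\f_i(\z_i)$, with $A_i$ invertible over $\Q(\z_i)$. Let $(T_i,\balpha_i)$ be admissible, with $A_i$ defined and invertible at $T_i^k\balpha_i$ for all $k\geq0$. Assume that the $T_i$ have the same spectral radius $\rho$, and that $\balpha=(\balpha_1,\ldots,\balpha_r)$ is $T$-independent for $T=\operatorname{diag}(T_1,\ldots,T_r)$. Let $\btheta_i$ be a subtuple of $\f_i(\balpha_i)$. Then the ideal of algebraic relations of $(\btheta_1,\ldots,\btheta_r)$ over $\Q$ is generated by the relations of the individual tuples $\btheta_i$.
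\end{thm}

\begin{proof}
Some power of $T_i$ has all its row sums at least $2$. Lemma \ref{lem:field}, applied to the corresponding iterated systems, shows that the $\f_i$, $A_i$, and $\balpha_i$ are all defined over one number field $K$. Set $\x_n=T^n\balpha$ and $\g_i=\f_i$, and let $U_{i,n}$ consist of the rows of
$$
A_i(\balpha_i)^{-1}A_i(T_i\balpha_i)^{-1}\cdots A_i(T_i^{n-1}\balpha_i)^{-1}
$$
that correspond to $\btheta_i$. Condition (a) holds by the functional equation. By \eqref{eq:heights} and \eqref{eq:adm}, the heights of $\x_n$ and $U_{i,n}$ are $O(\rho^n)$, and (b) follows.

If zero or a root of unity were an eigenvalue of $T_i$, then $\bmu T_i^k$ would take finitely many values for some non-zero integer row vector $\bmu$. So would $(T_i^k\balpha_i)^\bmu$, and the orbit of $\balpha_i$ would lie on a hypersurface, contrary to admissibility. Masser's theorem thus applies to $(T,\balpha)$ and gives (c).

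By Theorem \ref{thm:criterion}, the source and the target of the surjection
$$
\Q[\btheta_1]\otimes_{\Q}\cdots\otimes_{\Q}\Q[\btheta_r]\longrightarrow\Q[\btheta_1,\ldots,\btheta_r]
$$
have the same Krull dimension. We finish as in \cite{AFII}. Since $\Q$ is algebraically closed, the source is a domain. The map is therefore an isomorphism, which is the required statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFI} B. Adamczewski and C. Faverjon, \emph{Mahler's method in several variables I: The theory of regular singular systems}, arXiv:1809.04823.

\bibitem{AFII} B. Adamczewski and C. Faverjon, \emph{Mahler's method in several variables II: Applications to base change problems and finite automata}, arXiv:1809.04826.

\bibitem{AF20} B. Adamczewski and C. Faverjon, \emph{Mahler's method in several variables and finite automata}, arXiv:2012.08283.

\bibitem{AF22} B. Adamczewski and C. Faverjon, \emph{A new proof of Nishioka's theorem in Mahler's method}, arXiv:2210.14528.

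\bibitem{AFadd} B. Adamczewski and C. Faverjon, \emph{Addendum to: Mahler's method in several variables and finite automata}, arXiv:2407.18578.

\bibitem{AF26} B. Adamczewski and C. Faverjon, \emph{Linear disjointness and values of Mahler $M$-functions}, arXiv:2611.12396.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{$S$-unit points on analytic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 76--92.

\bibitem{Ma} K. Mahler, \emph{Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen}, Math. Ann. \textbf{101} (1929), 342--366.

\bibitem{Mas} D. Masser, \emph{A vanishing theorem for power series}, Invent. Math. \textbf{67} (1982), 275--296.

\bibitem{Ni90} Ku. Nishioka, \emph{New approach in Mahler's method}, J. reine angew. Math. \textbf{407} (1990), 202--219.

\bibitem{Ni94} Ku. Nishioka, \emph{Algebraic independence by Mahler's method and $S$-unit equations}, Compositio Math. \textbf{92} (1994), 87--110.

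\bibitem{NiBook} Ku. Nishioka, \emph{Mahler functions and transcendence}, Lecture Notes in Math. \textbf{1631}, Springer, 1996.

\bibitem{NTT} Ku. Nishioka, T. Tanaka, and Y. Tanuma, \emph{Mahler method and vanishing theorem}, arXiv:2610.23435.

\bibitem{RR} A. Robinson and P. Roquette, \emph{On the finiteness theorem of Siegel and Mahler concerning Diophantine equations}, J. Number Theory \textbf{7} (1975), 121--176.

\bibitem{Wa} M. Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Grundlehren Math. Wiss. \textbf{326}, Springer, 2000.

\end{thebibliography}

\end{document}
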